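\documentclass[12pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Haar}{m_G}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dbar}{\overline{\vol}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Sep}{\operatorname{Sep}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\E}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title[Completely positive sofic entropy of Poisson actions]
{A short proof that Poisson actions have completely positive sofic entropy}
\author{Claude}
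\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Liu's theorem that the Poisson actions of a
noncompact locally compact second countable sofic group have completely
positive entropy for every sofic approximation. A random microstate of a
nontrivial factor is correlated with the Poisson process that produced it.
One moment estimate shows that exponentially many deterministic maps are
needed to reproduce this correlation. The argument treats discrete and
nondiscrete groups together.
\end{abstract}

\maketitle

\section{Introduction}

An action can have large entropy and still have a nontrivial factor of entropy
zero. Completely positive entropy is the requirement that all nontrivial
factors have positive entropy. For countable sofic groups, entropy was defined
by Bowen \cite{BowenSofic} and extended by Kerr and Li \cite{KerrLi1,KerrLi2}.
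Kerr \cite{Kerr} showed that Bernoulli actions of these groups meet the
requirement.

The theory for locally compact groups is due to Singh \cite{Singh}, Bowen and
Burton \cite{BB}, and Bowen \cite{BowenLC}. Here Poisson processes take the
place of Bernoulli shifts. Let $G$ be a locally compact second countable (lcsc)
group with right Haar measure $\Haar$. Denote by $\cN(G)$ the Polish space of
locally finite counting measures on $G$, with the vague topology. The formula
\[
 (g\omega)(A)=\omega(Ag)
\]
defines a jointly continuous action on $\cN(G)$. For $\alpha>0$, this action
preserves the law $\mu_\alpha$ of the Poisson process with intensity
$\alpha\Haar$. Answering a question from \cite{BowenLC}, Liu \cite{Liu} proved
the following theorem. Our purpose is to give a simpler proof.

\begin{theorem}\label{thm:main}
Let $\Sigma$ be a sofic approximation of a noncompact lcsc group $G$, and let
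$\alpha>0$. If $(Z,\zeta)$ is a nontrivial measurable factor of
$G\curvearrowright(\cN(G),\mu_\alpha)$, then
\[
 h^{\mathrm{meas}}_\Sigma\bigl(G\curvearrowright(Z,\zeta)\bigr)>0.
\]
\end{theorem}

We use the random microstates of \cite{Liu}: a Poisson process on the model
space is read in a chart, completed by independent points outside the chart,
and passed through the factor map. The use of Lusin's theorem and of local
conditional expectations to analyze them also comes from that paper. Liu then
approximates a three-valued labeling of the factor by a local one, bounds the
probability that two independent microstates are close by means of a modified
logarithmic Sobolev inequality, and samples a separated family from a
conditioned law. A comparison of two entropy formulas converts equivariance on
average into equivariance for each group element. Discrete groups are handled
by Kerr's theorem.

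None of these later steps is needed here. We use a single random microstate and
compute its correlation with one local observable. The observable does not have
to approximate the factor, since any nonzero covariance suffices. For a
deterministic map the same correlation has small moments, by a direct count
(Proposition~\ref{prop:moment}). Comparing the two bounds gives the entropy
estimate, and the second moment also controls empirical measures. Equivariance
for all elements of a compact set at once follows from a compactness argument.

The tools are classical. Moment and tail bounds under local dependence are well
known; see \cite{Janson} and \cite[Section~4.2]{BRW}. Our count uses Ore's
observation on dominating sets \cite[Chapter~13]{Ore}, and bounding a maximum
by a sum of high moments is a standard device in the theory of empirical
processes. We prove what we use, apart from basic measure theory and the
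foundational facts on local $G$-spaces and Poisson processes recalled below.

\medskip
\noindent\textbf{Organization of the paper.}
Section~2 fixes the definitions. Section~3 describes the completed
configurations, and Section~4 proves the moment estimate. Section~5 shows that
the construction gives microstates for every factor. Section~6 proves
Theorem~\ref{thm:main}. Appendix~A notes that the bound also holds for the
$L^2$ form of the entropy formula.

\section{Sofic approximations and spatial entropy}

\subsection{Local \texorpdfstring{$G$}{G}-spaces}

We follow \cite{BB}, with left actions as in \cite[Section~2]{BowenLC}.
A \emph{local $G$-space} is an lcsc Hausdorff space $M$ with a continuous map
$(g,p)\mapsto g.p$ from an open subset of $G\times M$ to $M$, subject to four
axioms. One has $e.p=p$ for all $p$; $g^{-1}.(g.p)=p$ whenever $g.p$ is defined;
$g.(h.p)=(gh).p$ whenever both sides are defined; and each orbit map
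$g\mapsto g.p$ restricts to a homeomorphism between open neighborhoods of $e$
and $p$.

Such a space has a canonical Radon measure $\vol$, for which all these
restricted orbit maps carry $\Haar$ to $\vol$. If $G$ is unimodular, then
$\vol(g.E)=\vol(E)$ for every Borel set $E$ on which $g$ is defined \cite{BB}.

\begin{definition}
For a precompact open identity neighborhood $U$, let $M[U]$ consist of the
points $p$ such that $g\mapsto g.p$ is a homeomorphism from $U$ onto an open
set and
\begin{equation}\label{eq:mult}
 g.(h.p)=(gh).p\qquad\text{whenever }g,h,gh\in U,
\end{equation}
both sides being defined. A sequence $\Sigma=(M_i)$ of local $G$-spaces with
volumes $0<V_i<\infty$ is a \emph{sofic approximation} if
$\vol(M_i[U_i])/V_i\to1$ for some precompact open identity neighborhoods $U_i$
increasing to $G$.
\end{definition}

From now on $G$, $\Sigma$ and $\alpha$ are as in Theorem~\ref{thm:main}, and
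$\dbar_i:=\vol/V_i$. Every compact subset of $G$ lies in $U_i$ for large $i$.
By inner regularity, we can fix compact sets
\[
 D_i\subset M_i[U_i]\qquad\text{with}\qquad d_i:=\dbar_i(D_i)\longrightarrow1.
\]
For $p\in D_i$ and Borel $A\subset U_i$ we have $\vol(A.p)=\Haar(A)$.
A noncompact group has infinite Haar measure, so for large $i$,
\begin{equation}\label{eq:volume}
 V_i\geq\Haar(U_i)\longrightarrow\infty.
\end{equation}
Sofic groups are unimodular \cite{BB}. Hence, for $g\in G$ and Borel
$B\subset M_i$,
\begin{equation}\label{eq:translate}
 \dbar_i\{p:g.p\text{ is defined and lies in }B\}\leq\dbar_i(B).
\end{equation}

\subsection{The entropy of a factor}

Every standard probability-measure-preserving action of $G$ has a
\emph{compact model}: it is measurably conjugate to a jointly continuous action
on a compact metrizable space $Y$ with an invariant probability measure $\nu$
\cite{Var}. A factor of the Poisson action is thus given by a Borel map
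$\pi:\cN(G)\to Y$ such that $\pi_*\mu_\alpha=\nu$ and, for each $g$,
$\pi(g\omega)=g\pi(\omega)$ for almost every $\omega$. The factor is nontrivial
when $\nu$ is not a point mass.

Fix a compatible metric $\rho\leq1$ on $Y$. For Borel maps
$\psi,\psi':M_i\to Y$, put
\[
 \rho^{M_i}(\psi,\psi'):=\int\rho(\psi(p),\psi'(p))\,d\dbar_i(p),
 \qquad
 \Delta_i(g,\psi):=\int\rho(\psi(g.p),g\psi(p))\,d\dbar_i(p),
\]
where the last integrand is taken to be $1$ if $g.p$ is undefined.

\begin{definition}\label{def:entropy}
Let $L$ be a precompact open identity neighborhood, let $\delta>0$, and let
$\cO$ be a weak-star neighborhood of $\nu$. The set $\Map_i(L,\delta,\cO)$ of
\emph{microstates} consists of the Borel maps $\psi:M_i\to Y$ with
$\psi_*\dbar_i\in\cO$ and $\Delta_i(g,\psi)<\delta$ for all $g\in L$.
Write $\Sep_\eps$ for the supremum of the sizes of finite subsets whose distinct
elements are at $\rho^{M_i}$-distance greater than $\eps$. Then
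\[
 h^{\mathrm{meas}}_\Sigma(G,Y,\nu,\rho)
 :=\sup_{\eps>0}\ \inf_{L,\delta,\cO}\ \limsup_{i\to\infty}
 \frac1{V_i}\log\Sep_\eps\bigl(\Map_i(L,\delta,\cO)\bigr).
\]
\end{definition}

This is the formula of \cite{BowenLC,Liu} for the entropy in
Theorem~\ref{thm:main}. We prove that it is positive for every compact model and
every $\rho$, so the proof does not use its independence of these choices.

\section{Completed Poisson configurations}

We use three standard properties of Poisson processes
\cite[Chapters~3 and~5]{LP}. Restrictions to disjoint sets are independent
Poisson processes. An isomorphism of intensity measures carries one Poisson law
to the other. A sum of two independent Poisson processes is Poisson, and the
intensities add.

Let $\Xi_i$ be a Poisson process on $M_i$ with intensity $\alpha\vol$, realized
as a $\operatorname{Pois}(\alpha V_i)$ number of independent points with law
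$\dbar_i$. Let $\Theta$ be independent of $\Xi_i$, with law $\mu_\alpha$.
Following \cite[Section~4]{Liu}, define a random map $\Phi_i:M_i\to\cN(G)$ by
\[
 \Phi_i(p)(A):=
 \begin{cases}
 \Xi_i\bigl((A\cap U_i).p\bigr)+\Theta(A\setminus U_i),&p\in D_i,\\
 \Theta(A),&p\notin D_i.
 \end{cases}
\]
These measures are locally finite because $\Xi_i$ is finite. For open $A$, the
set $\{(p,u.p):p\in D_i,\ u\in A\cap U_i\}$ is $\sigma$-compact, so
$\Phi_i(p)(A)$ is jointly measurable in $p$ and the random outcome. Evaluations
on open sets generate the Borel structure of $\cN(G)$. Thus $\Phi_i$ is jointly
measurable, and we may use Fubini's theorem below.

\begin{lemma}\label{lem:config}
The configurations $\Phi_i(p)$ have the following properties.
\begin{enumerate}
\item For every $p\in M_i$, the law of $\Phi_i(p)$ is $\mu_\alpha$.
\item Let $K\subset G$ be compact and suppose that
$K\cup\{g\}\cup Kg\subset U_i$. If $p$ and $g.p$ lie in $D_i$, then
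$\Phi_i(g.p)|_K=(g\Phi_i(p))|_K$ for every outcome.
\end{enumerate}
\end{lemma}

\begin{proof}
For $p\in D_i$, the orbit map $U_i\to U_i.p$ preserves measure. The two summands
of $\Phi_i(p)$ are therefore independent Poisson processes with intensity
$\alpha\Haar$ on $U_i$ and on its complement. This gives (1), the case
$p\notin D_i$ being immediate. For (2), let $A\subset K$ be Borel. By
\eqref{eq:mult},
\[
 \Phi_i(g.p)(A)=\Xi_i(A.(g.p))=\Xi_i((Ag).p)=\Phi_i(p)(Ag).\qedhere
\]
\end{proof}

\section{A moment estimate for local observables}

Let $K$ be a compact identity neighborhood. A Borel function on $\cN(G)$ is
\emph{$K$-local} if its value at $\omega$ is determined by $\omega|_K$.
For Borel $F:\cN(G)\to[0,1]$, the function
\[
 F_K(\omega):=\int F\bigl(\omega|_K+\omega'|_{G\setminus K}\bigr)\,
 d\mu_\alpha(\omega')
\]
is a $K$-local, $[0,1]$-valued version of the conditional expectation of $F$
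given $\omega|_K$. By martingale convergence, along a compact exhaustion of $G$,
\begin{equation}\label{eq:martingale}
 F_K\longrightarrow F\quad\text{in }L^2(\mu_\alpha).
\end{equation}

\begin{proposition}\label{prop:moment}
Let $H:\cN(G)\to[-1,1]$ be $K$-local with $\int H\,d\mu_\alpha=0$. Suppose that
$K^{-1}K\subset U_i$, and put $v:=\Haar(K^{-1}K)$. For every deterministic Borel
function $w:M_i\to[-1,1]$ and every integer $k\geq1$,
\[
 \E\left[\Bigl(\int_{D_i}w(p)H(\Phi_i(p))\,d\dbar_i(p)\Bigr)^{2k}\right]
 \leq\Bigl(\frac{4kv}{V_i}\Bigr)^k.
\]
\end{proposition}

\begin{proof}
For $p\in D_i$, the variable $\xi_p:=w(p)H(\Phi_i(p))$ has mean zero, is bounded
by $1$ in absolute value, and is a function of $\Xi_i|_{K.p}$. The moment equals
\[
 \int_{D_i^{2k}}\E[\xi_{p_1}\cdots\xi_{p_{2k}}]\,
 d\dbar_i(p_1)\cdots d\dbar_i(p_{2k}).
\]
Given $(p_1,\dots,p_{2k})$, form a graph on $\{1,\dots,2k\}$ by joining distinct
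$j,l$ when $K.p_j$ meets $K.p_l$. If some $j$ is isolated, then $\xi_{p_j}$ is
independent of the product of the other factors, and the integrand vanishes.
It suffices to bound the measure of the tuples with no isolated vertex.

For such a tuple, take a maximal set $I$ of pairwise nonadjacent vertices. Every
vertex outside $I$ has a neighbor in $I$, and every vertex in $I$ has a neighbor
outside $I$. One of these two sets has at most $k$ elements. Enlarging it, we
obtain a set $J$ of exactly $k$ vertices such that every $l\notin J$ has a
neighbor in $J$.

If $j$ and $l$ are adjacent, then $a.p_j=b.p_l$ for some $a,b\in K$, and
\eqref{eq:mult} gives $p_l=b^{-1}.(a.p_j)=(b^{-1}a).p_j$. Hence
\[
 p_l\in\bigcup_{j\in J}(K^{-1}K).p_j\qquad\text{for all }l\notin J.
\]
Once $J$ and $(p_j)_{j\in J}$ are fixed, this confines each of the other $k$
points to a set of $\dbar_i$-measure at most $kv/V_i$. There are at most $4^k$
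choices of $J$, so the total measure is at most $4^k(kv/V_i)^k$.
\end{proof}

\section{Random microstates for a factor}

Let $\pi:(\cN(G),\mu_\alpha)\to(Y,\nu)$ be a factor map to a compact model, and
put $\Psi_i:=\pi\circ\Phi_i$. We first show that, on a large set, local agreement
of configurations implies approximate equivariance of their images.

\begin{lemma}\label{lem:lusin}
Let $L\subset G$ be precompact and let $\eta>0$. There are compact sets
$C\subset\cN(G)$ and $K\subset G$ such that $\mu_\alpha(C)>1-\eta$ and, for all
$g\in L$ and $\omega,\omega'\in C$,
\[
 \omega'|_K=(g\omega)|_K
 \quad\Longrightarrow\quad
 \rho\bigl(\pi(\omega'),g\pi(\omega)\bigr)<\eta.
\]
\end{lemma}

\begin{proof}
We begin with a standard argument; compare \cite[Appendix~B]{Zimmer}. Let $X_0$
be the set of $\omega$ such that $\pi(h\omega)=h\pi(\omega)$ for
$\Haar$-almost every $h$. By Fubini's theorem it is Borel and conull. If
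$\omega$ and $g\omega$ both lie in $X_0$, then
$h\pi(g\omega)=\pi(hg\omega)=hg\pi(\omega)$ for almost every $h$, and so
$\pi(g\omega)=g\pi(\omega)$.

Lusin's theorem gives a compact set $C\subset X_0$ of measure greater than
$1-\eta$ such that $\pi|_C$ is continuous. The set
\[
 R:=\bigl\{(g,\omega,\omega')\in\overline L\times C\times C:
 \rho(\pi(\omega'),g\pi(\omega))\geq\eta\bigr\}
\]
is compact, and $\omega'\neq g\omega$ at each of its points. It is therefore
covered by the open sets
$\{\int\varphi\,d\omega'\neq\int\varphi\,d(g\omega)\}$, where
$\varphi\in C_c(G)$. Choose a finite subcover and let $K$ contain the supports
of the corresponding functions. Then $\omega'|_K\neq(g\omega)|_K$ on $R$.
\end{proof}

\begin{proposition}\label{prop:micro}
Fix $L,\delta,\cO$ as in Definition~\ref{def:entropy}, and let $\tau>0$. For all
large $i$, there is an event $\mathcal G_i$ of probability at least $1-\tau$ on
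which $\Psi_i\in\Map_i(L,\delta,\cO)$.
\end{proposition}

\begin{proof}
\emph{Empirical measure.} Let $f:Y\to[0,1]$ be continuous, and put
$F:=f\circ\pi$. Write $F-\int F\,d\mu_\alpha=(F-F_K)+H$, where
$H:=F_K-\int F\,d\mu_\alpha$. Apply Lemma~\ref{lem:config}(1) to the first term,
and Proposition~\ref{prop:moment} with $w=1$ and $k=1$ to the second. For large
$i$, this gives
\[
 \E\left|\int f\circ\Psi_i\,d\dbar_i-\int f\,d\nu\right|
 \leq\|F-F_K\|_{L^1(\mu_\alpha)}+(1-d_i)+2\sqrt{\frac{\Haar(K^{-1}K)}{V_i}}.
\]
Let $i\to\infty$ and then $K\uparrow G$. By \eqref{eq:volume} and
\eqref{eq:martingale}, the left side tends to zero. Since $\cO$ contains a
neighborhood of $\nu$ defined by finitely many such $f$, we have
$(\Psi_i)_*\dbar_i\in\cO$ on an event of probability $1-o(1)$.

\emph{Equivariance.} Now take $C$ and $K$ from Lemma~\ref{lem:lusin}, with
$\eta:=\min\{\delta/2,\delta\tau/8\}$. Consider the random set
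\[
 B_i:=\{p\in M_i:p\notin D_i\text{ or }\Phi_i(p)\notin C\}.
\]
Lemma~\ref{lem:config}(1) gives $\E\,\dbar_i(B_i)\leq1-d_i+\eta$. Let $i$ be so
large that $K\cup L\cup KL\subset U_i$, and let $g\in L$. If $p\notin B_i$, then
$g.p$ is defined. If also $g.p\notin B_i$, then Lemmas~\ref{lem:config}(2)
and~\ref{lem:lusin} give $\rho(\Psi_i(g.p),g\Psi_i(p))<\eta$. By
\eqref{eq:translate},
\[
 \Delta_i(g,\Psi_i)\leq\eta+2\,\dbar_i(B_i)\qquad\text{for all }g\in L.
\]
The right side is less than $\delta$ on the event $\{\dbar_i(B_i)<\delta/4\}$.
By Markov's inequality, this event has probability at least $1-\tau/2-o(1)$.
Let $\mathcal G_i$ be its intersection with the event from the first part.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(Y,\nu)$ be any compact model of the factor, and keep the notation of
Section~5. Choose $y_0\in\operatorname{supp}\nu$ and put
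\[
 f:=\rho(\cdot,y_0),\qquad F:=f\circ\pi.
\]
Since $\nu$ is not a point mass, the continuous function $f$ is not constant on
$\operatorname{supp}\nu$. Thus $\Var(F)>0$. By \eqref{eq:martingale}, we can fix
a compact identity neighborhood $K$ with $\kappa:=\Var(F_K)>0$. The function
$H:=F_K-\int F\,d\mu_\alpha$ is $K$-local, has mean zero, and satisfies
\[
 |H|\leq1,\qquad \int FH\,d\mu_\alpha=\int F_KH\,d\mu_\alpha=\kappa.
\]
Put $v:=\Haar(K^{-1}K)\in(0,\infty)$ and $\eps:=\kappa/4$.

For a Borel map $\psi:M_i\to Y$, define the random correlation
\[
 T_i(\psi):=\int_{D_i}f(\psi(p))\,H(\Phi_i(p))\,d\dbar_i(p).
\]
For every outcome, $|T_i|\leq1$ and $T_i$ is $1$-Lipschitz with respect to
$\rho^{M_i}$, because $f$ is $1$-Lipschitz. Since $f\circ\Psi_i=F\circ\Phi_i$,
Lemma~\ref{lem:config}(1) gives
\begin{equation}\label{eq:correlation}
 \E\,T_i(\Psi_i)=d_i\kappa.
\end{equation}

Fix $L,\delta,\cO$, and let $N_i:=\Sep_\eps(\Map_i(L,\delta,\cO))$. We claim
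that, for all large $i$,
\begin{equation}\label{eq:count}
 N_i\geq3^{k},\qquad\text{where }
 k=k_i:=\left\lfloor\frac{\kappa^2V_i}{48v}\right\rfloor.
\end{equation}
Using \eqref{eq:volume}, take $i$ so large that $k\geq1$, $d_i\geq7/8$,
$K^{-1}K\subset U_i$, and Proposition~\ref{prop:micro} applies with
$\tau=\kappa/8$. In particular, the microstate space is nonempty. We may assume
that $N_i<\infty$. Fix an $\eps$-separated family $\psi_1,\dots,\psi_{N_i}$ of
microstates. These maps are deterministic, and by maximality every microstate is
within $\eps$ of one of them. On $\mathcal G_i$ this applies to $\Psi_i$.
Therefore, for every outcome,
\[
 T_i(\Psi_i)\leq\max_j|T_i(\psi_j)|+\eps+\1_{\mathcal G_i^c}.
\]
Taking expectations and using \eqref{eq:correlation}, we obtain
\[
 \E\max_j|T_i(\psi_j)|\geq\frac{7\kappa}8-\frac\kappa4-\frac\kappa8
 =\frac\kappa2.
\]
Jensen's inequality and Proposition~\ref{prop:moment}, with $w=f\circ\psi_j$,
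now give
\[
 \Bigl(\frac{\kappa^2}4\Bigr)^{k}
 \leq\sum_{j=1}^{N_i}\E\bigl[T_i(\psi_j)^{2k}\bigr]
 \leq N_i\Bigl(\frac{4kv}{V_i}\Bigr)^k
 \leq N_i\Bigl(\frac{\kappa^2}{12}\Bigr)^k.
\]
This proves \eqref{eq:count}. The numbers $\kappa$, $v$ and $\eps$ were chosen
before $L,\delta,\cO$, and $V_i\to\infty$. Hence
\[
 h^{\mathrm{meas}}_\Sigma(G,Y,\nu,\rho)
 \geq\frac{\kappa^2\log3}{48\,\Haar(K^{-1}K)}>0.\qedhere
\]
\end{proof}

\begin{remark}
Noncompactness entered only through \eqref{eq:volume}. It cannot be omitted:
for compact $G$, the total number of points is a nontrivial factor on which $G$
acts trivially, and it gives a counterexample \cite[Section~9]{Liu}.
\end{remark}

\appendix
\section{Comparison with the \texorpdfstring{$L^2$}{L2} formulas}

Singh's spatial formula \cite{Singh}, as stated in \cite[Appendix~A]{Liu}, uses
$L^2$ distances and everywhere defined measurable maps $\sigma_i(g,\cdot)$
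extending the partial translations. So does the formula of Kerr and Li for
discrete groups \cite{KerrLi2}, with counting measure as Haar measure. Our lower
bound passes to these formulas directly. Since $\rho\leq1$,
\begin{align*}
 \int\rho\bigl(\psi(\sigma_i(g,p)),g\psi(p)\bigr)^2\,d\dbar_i(p)
 &\leq\Delta_i(g,\psi),\\
 \Bigl(\int\rho(\psi(p),\psi'(p))^2\,d\dbar_i(p)\Bigr)^{1/2}
 &\geq\rho^{M_i}(\psi,\psi').
\end{align*}
An $\eps$-separated subset of $\Map_i(L,\delta^2,\cO)$ is therefore also
$\eps$-separated in $L^2$, and its elements have $L^2$ equivariance error less
than $\delta$ for every $g\in L$. An empirical condition given by finitely many
continuous test functions is a particular choice of $\cO$.

\end{document}
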